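\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\abs#1{\lvert#1\rvert}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\GUE}{\mu_{\mathrm{GUE}}}

\begin{document}

\title{Secondary spacings of zeros and Weng's GUE conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The limit distribution of the secondary spacings of the zeros of
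  Weng's zeta function is determined unconditionally, for every number
  field, split semisimple group and maximal parabolic subgroup.  It
  comes from a random Euler product.  In particular, Weng's conjecture
  that these spacings follow the GUE law is false, even in the limit of
  large rank.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
To a number field $F$, a split semisimple group $G$ and a maximal
parabolic subgroup $P$, Lin Weng attached a zeta function, obtained as a
residue of a period of an Eisenstein series \cite{Weng10,Weng18}.  The
pair $(\mathrm{SL}(N),P_{N-1,1})$ gives his non-abelian zeta function of
rank $N$, an integral over the moduli space of semistable lattices.
These functions have no Euler product, but their zeros are very regular.
Komori \cite{Kom13} proved the functional equation.  Ki, Komori and
Suzuki \cite{KKS15} proved over $\mathbb{Q}$ that all but finitely many
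zeros are simple and lie on the critical line, under a hypothesis on
volumes which was later established by Weng \cite{Weng18}.

The next question is how the zeros are spaced along the line.  Weng
\cite{WengD,Weng18} found that the normalized gaps $\delta$ tend to $1$,
as they do for the differenced zeta functions of Lagarias \cite{Lag05}.
He therefore introduced the secondary spacings $\Delta$, obtained by
magnifying $\delta-1$ by a second logarithmic factor.  On numerical
evidence he conjectured that they are governed by the Gaussian Unitary
Ensemble (GUE), like the gaps between the Riemann zeros.  The closest
earlier result is due to Suzuki \cite{Suz15}.  He described the secondary
spacings for the real and imaginary parts of Riemann's $\xi$-function on
vertical lines by the value distribution of $\zeta'/\zeta$.  This covers
the zeta function of rank $2$ over $\mathbb{Q}$.  He expected an analogous
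law in rank $3$.

In this paper, we determine the secondary spacings for all $F$, $G$ and
$P$ (Theorem \ref{thm:law}).  This confirms Suzuki's expectation and
extends it to every rank.  It also settles Weng's conjecture in the
negative.  The conjecture leaves some freedom of normalization, and we
refute it in a form which allows arbitrary scaling and centering,
absolute values, and passage to groups of large rank (Theorem
\ref{thm:gue}).  In fact the statistics are far from universal: the limit
process determines the Dedekind zeta function of $F$.

Weng's zeta function is a sum over a part of the Weyl group, and its terms
involve zeta values inside the critical strip.  We observe that the
inversion sets occurring in the sum span subspaces which are stable under
a principal nilpotent element of the dual Levi subalgebra.  This bounds
all terms at once, without the classification of root systems.  Two groups
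of terms remain, and Komori's involution exchanges them.  The zeros are
then determined, up to a power saving error, by the argument of a single
Euler product.  The passage from such an argument to a spacing law follows
the idea of \cite{Suz15}.

The plan is as follows.  Section \ref{sec:results} contains the
definitions and the statements.  Section \ref{sec:example} illustrates the
argument for $\mathrm{SL}(3)$.  In Section \ref{sec:preliminaries}, we
prepare the facts on roots, zeta quotients and volumes.  The theorems are
proved in Section \ref{sec:proof}.

\section{Weng's zeta functions and the spacings of their zeros}
\label{sec:results}
Let $F$ be a number field of degree $d$ and discriminant $D_F$, with $r_1$
real and $r_2$ complex places.  Put
\begin{equation*}
  \xi(s)=\kappa\,\abs{D_F}^{s/2}
  \bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
  \bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_F(s),
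\end{equation*}
where $\kappa>0$ is chosen so that the residue at $s=1$ is $1$.  Then
$\xi(1-s)=\xi(s)$.  We write
$-\zeta_F'/\zeta_F(s)=\sum_l\Lambda_F(l)l^{-s}$.

Let $\Phi$ be the root system of $G$, with simple roots
$\Pi=\{\alpha_1,\ldots,\alpha_r\}$, positive and negative roots
$\Phi_\pm$, Weyl vector $\rho$, Weyl group $W$ and longest element $w_0$.
For $w\in W$, put $\Phi_w=\Phi_+\cap w^{-1}\Phi_-$.  Let $\alpha_p$ be the
simple root which corresponds to $P$, and $\lambda_p$ its fundamental
weight.  The set $\Pi_p=\Pi\setminus\{\alpha_p\}$ generates a root system
$\Phi_p$, whose Weyl vector, Weyl group and longest element are denoted by
$\rho_p$, $W_p$ and $w_p$.  Put
\begin{gather*}
  k(\alpha)=\langle\lambda_p,\alpha^\vee\rangle\in\mathbb{Z},\qquad
  j(\alpha)=\langle\rho_p,\alpha^\vee\rangle\in\tfrac12\mathbb{Z},\\
  \Psi=\Phi_+\setminus\Phi_p,\qquad \Psi_w=\Psi\cap\Phi_w,\qquad
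  \fW=\{w\in W~|~w\Pi_p\subset\Pi\cup\Phi_-\}.
\end{gather*}
Let $N_w(k,j)$ be the number of $\alpha\in\Psi_w$ with $k(\alpha)=k$ and
$j(\alpha)=j$.

\begin{definition}[Weng's zeta function \cite{Weng10,Kom13}]
  The period of $G$ is
  \begin{equation}
    \label{eq:period}
    \omega^G_F(\lambda)=\sum_{w\in W}\,
    \prod_{\alpha\in\Pi}\frac{1}{\langle w\lambda-\rho,\alpha^\vee\rangle}
    \prod_{\alpha\in\Phi_w}
    \frac{\xi(\langle\lambda,\alpha^\vee\rangle)}
         {\xi(\langle\lambda,\alpha^\vee\rangle+1)}.
  \end{equation}
  Its iterated residue along the hyperplanes
  $\langle\lambda,\beta^\vee\rangle=1$ $(\beta\in\Pi_p)$ is a function
  $\omega(z)$ on the line $\lambda=\rho_p+z\lambda_p$.  Weng's zeta function is
  \begin{equation*}
    Z(z)=\omega(z)\prod_{k\geq1}\prod_{\sigma\in\frac12\mathbb{Z}}
    \xi(kz+\sigma)^{M(k,\sigma)},\qquad
    M(k,\sigma)=\max_{w\in\fW}\bigl(N_w(k,\sigma-1)-N_w(k,\sigma)\bigr).
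  \end{equation*}
\end{definition}
We have omitted a positive constant factor and centered the variable.  The
variable of \cite{Kom13,KKS15} is
$s=z-\langle\lambda_p-\rho_p,\alpha_p^\vee\rangle$, and the critical line is
$\Re z=0$.

Let $\cS$ be the finite multiset in which the pair $(k,\sigma)$, with
$k\geq1$ and $\sigma\geq1$, occurs $N_{w_0}(k,\sigma-1)-N_{w_0}(k,\sigma)$
times.  We shall see in Section \ref{sec:preliminaries} that these numbers
are non-negative.  Put
\begin{equation*}
  E(z)=\prod_{(k,\sigma)\in\cS}\xi(kz+\sigma),\qquad
  L(t)=\frac{1}{2\pi}\sum_{(k,\sigma)\in\cS}
  k\log\Bigl(\abs{D_F}\Bigl(\frac{kt}{2\pi}\Bigr)^{d}\Bigr).
\end{equation*}
The function $E$ has no zeros in $\Re z\geq0$.  Let $\vartheta(t)$ be a
continuous argument of $E(it)$ for $t>0$.  Let
$\gamma_1\leq\gamma_2\leq\cdots$ be the positive imaginary parts of the zeros
of $Z$, counted with multiplicity.  Implied constants may depend on $F$, $G$
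and $P$.

\begin{theorem}[Location of the zeros]
  \label{thm:zeros}
  All but finitely many zeros of $Z$ are simple and purely imaginary, and
  there is an integer $n_0$ such that
  \begin{equation}
    \label{eq:quant}
    \vartheta(\gamma_n)=\pi(n+n_0)+O(1/\gamma_n).
  \end{equation}
\end{theorem}
The first assertion is the weak Riemann hypothesis of \cite{KKS15,Weng18},
which we recover on the way.  What we need is \eqref{eq:quant}.

\begin{definition}[Spacings]
  For an integer $h\geq0$, the primary and the secondary spacings are
  \begin{equation*}
    \delta_{n,h}=(\gamma_{n+h}-\gamma_n)L(\gamma_n),\qquad
    \Delta_{n,h}=(\delta_{n,h}-h)L(\gamma_n).
  \end{equation*}
\end{definition}

To describe their distribution, we put
\begin{equation}
  \label{eq:def_X}
  X(t)=-\frac1\pi\sum_{(k,\sigma)\in\cS}k\Re\frac{\zeta_F'}{\zeta_F}(\sigma+ikt),
  \qquad
  A(m)=\frac1\pi\sum_{(k,\sigma)\in\cS}\ \sum_{l^k=m}\frac{k\Lambda_F(l)}{l^{\sigma}}.
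\end{equation}
The function $X$ extends smoothly to $t=0$.  Let $\theta_q$, for the prime
numbers $q$, be independent random variables uniformly distributed on
$[0,2\pi]$, and let
\begin{equation}
  \label{eq:def_bX}
  \bX(u)=\sum_q\bX_q(u),\qquad
  \bX_q(u)=\sum_{e\geq1}A(q^e)\cos\bigl(e(\theta_q+u\log q)\bigr).
\end{equation}
The terms are orthogonal, and $\sum_mA(m)^2(\log m)^{2\nu}<\infty$ for every
$\nu$.  Hence the series converges in mean square in every Sobolev norm on
bounded intervals, and $\bX$ is a random element of $C^\infty(\mathbb{R})$.
We write $\nabla x_n=x_{n+1}-x_n$.

\begin{theorem}[Limit law]
  \label{thm:law}
  Choose $n$ uniformly among the indices with $\gamma_n\leq T$, and let
  $T\to\infty$.  The following limits hold in distribution, jointly for any
  finitely many integers $h,\nu\geq1$ and real numbers $u>0$:
  \begin{align}
    \label{eq:law1}
    \Delta_{n,h}&\longrightarrow h\,\bX(0),\\
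    \label{eq:law2}
    L(\gamma_n)^{\nu+2}\,\nabla^{\nu+1}\gamma_n&\longrightarrow\bX^{(\nu)}(0),\\
    \label{eq:law3}
    \delta_{n,h_n}-h_n&\longrightarrow\int_0^u\bX(v)\,dv,
    \qquad h_n=\lfloor uL(\gamma_n)\rfloor.
  \end{align}
  If $\sigma>1$ for all $(k,\sigma)\in\cS$, then moreover
  $\Delta_{n,h}=hX(\gamma_n)+O_h(1/\log\gamma_n)$ for all large $n$.
\end{theorem}
By \eqref{eq:law1}, the secondary spacings at a given zero form an arithmetic
progression in the limit.  The limit \eqref{eq:law2} describes what appears
when the magnification is repeated.

Let $\GUE$ be the limit law of the normalized nearest neighbor spacings in the
bulk of the GUE.  The Kolmogorov distance between two laws is the supremum of
the absolute difference of their distribution functions.

\begin{theorem}[Failure of the GUE conjecture]
  \label{thm:gue}
  For every $d\geq1$ there is $\varepsilon_d>0$ with the following property.
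  For every number field of degree $d$, every pair $(G,P)$ and all
  $a,b\in\mathbb{R}$, the laws of $a\bX(0)+b$ and of $\abs{a\bX(0)+b}$ are at
  Kolmogorov distance at least $\varepsilon_d$ from $\GUE$.
\end{theorem}

\begin{remark}
  One may rescale the variable $z$, change the constants inside the two
  logarithmic factors of $\Delta_{n,1}$, or multiply the second factor by a
  constant.  Each of these replaces the limit $\bX(0)$ by some $a\bX(0)+b$.
  Thus Theorem \ref{thm:gue} does not depend on such conventions.
\end{remark}

\begin{cor}
  \label{cor:main}
  \begin{enumerate}
  \item For the zeta function of rank $N\geq2$, that is, for
    $(\mathrm{SL}(N),P_{N-1,1})$, the limit law of $\Delta_{n,1}$ is the value
    distribution of $-\pi^{-1}\Re\zeta_F'/\zeta_F(N/2+it)$.  Let $m_0$ be the
    least norm of a prime ideal of $F$.  As $N\to\infty$, the law of
    $\bX(0)/A(m_0)$ tends to the arcsine law on $[-1,1]$.
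  \item Fix $(G,P)$.  Two number fields have the same limit process in
    \eqref{eq:law3} if and only if they have the same Dedekind zeta function.
  \end{enumerate}
\end{cor}

\section{Example}
\label{sec:example}
We illustrate the proof for $F=\mathbb{Q}$, $G=\mathrm{SL}(3)$ and $p=1$.  Let
$s_1,s_2$ be the simple reflections.  The set $\Psi$ consists of $\alpha_1$ and
$\alpha_1+\alpha_2$, with $(k,j)=(1,-\frac12)$ and $(1,\frac12)$.  Hence
$\cS=\{(1,\frac32)\}$ and $E(z)=\xi(z+\frac32)$.  The five elements of $\fW$
contribute to $Z(z)$ as follows.
\begin{center}
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{cccc}
    $w$ & $\Psi_w$ & rational factor & zeta factor\\
    \hline
    $\Id$ & $\emptyset$ & $1/(z-\frac32)$ & $\xi(z+\frac32)$\\
    $s_2$ & $\emptyset$ & $-1/\bigl(2\xi(2)(z-\frac12)\bigr)$ & $\xi(z+\frac32)$\\
    $s_1s_2$ & $\{\alpha_1+\alpha_2\}$ & $-1/\bigl(\xi(2)(z^2-\frac94)\bigr)$ & $\xi(z+\frac12)$\\
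    $w_0$ & $\Psi$ & $1/\bigl(2\xi(2)(z+\frac12)\bigr)$ & $\xi(z-\frac12)$\\
    $s_2s_1$ & $\Psi$ & $-1/(z+\frac32)$ & $\xi(z-\frac12)$\\
    \hline
  \end{tabular}
\end{center}
Each $\Psi_w$ is closed under adding $\alpha_2$, and $z\mapsto-z$ turns the table
upside down.  The middle row has a rational factor of degree $-2$ and is
negligible.  Since $\xi(2)=\pi/6$, the other rows give
\begin{equation*}
  Z(it)=\frac{2C\,\abs{E(it)}}{t}\Bigl(\sin\vartheta(t)+O\Bigl(\frac1t\Bigr)\Bigr),
  \qquad C=1-\frac3\pi.
\end{equation*}
The constant $C$ is the proportion of the usual fundamental domain of
$\mathrm{SL}(2,\mathbb{Z})$ below height $1$.  This explains why it is positive.
By Stirling's formula,
\begin{equation*}
  \frac{\vartheta'(t)}{\pi}=\frac1{2\pi}\log\frac{t}{2\pi}-X(t)+O\Bigl(\frac1t\Bigr),
  \qquad
  X(t)=\frac1\pi\sum_{m\geq2}\frac{\Lambda(m)}{m^{3/2}}\cos(t\log m).
\end{equation*}
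The integral of the left-hand side between two consecutive zeros is
$1+O(1/t)$.  It follows that $\Delta_{n,1}=X(\gamma_n)+o(1)$.  In particular the
secondary spacings are bounded, whereas the GUE spacings are not.

For $(\mathrm{SL}(N),P_{N-1,1})$ we have similarly $\cS=\{(1,N/2)\}$.  In general
$E$ has several factors, and some of them may lie on the edge of the critical
strip.  For instance, one of the two parabolic subgroups of $G_2$ has
$\cS=\{(1,\frac32),(2,1),(3,\frac32)\}$.

\section{Preliminaries}
\label{sec:preliminaries}
We begin with the explicit form of $\omega(z)$, as in
\cite[Proposition 2.2]{Kom13}.  Near a generic point of the line
$\rho_p+z\lambda_p$, the $w$-term of \eqref{eq:period} has a simple pole along
$\langle\lambda,\beta^\vee\rangle=1$ for each $\beta\in\Pi_p$ with
$w\beta\in\Pi\cup\Phi_-$, and no other singularity.  Therefore
\begin{equation*}
  \omega(z)=\sum_{w\in\fW}b_wf_w(z)g_w(z),
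\end{equation*}
where
\begin{gather*}
  f_w(z)=\prod_{\alpha\in(w^{-1}\Pi)\setminus\Phi_p}\frac1{k(\alpha)z+j(\alpha)-1},
  \qquad
  g_w(z)=\prod_{\alpha\in\Psi_w}
  \frac{\xi(k(\alpha)z+j(\alpha))}{\xi(k(\alpha)z+j(\alpha)+1)},\\
  b_w=\prod_{\alpha\in(w^{-1}\Pi\cap\Phi_p)\setminus\Pi_p}\frac1{j(\alpha)-1}
  \prod_{\alpha\in\Phi_w\cap\Phi_p}\frac{\xi(j(\alpha))}{\xi(j(\alpha)+1)},
\end{gather*}
and $\xi(1)$ is to be read as $1$ in $b_w$.

Let $\mathfrak{g}^\vee$ be the complex semisimple Lie algebra whose roots are the
coroots of $\Phi$.  For $k\geq1$, let $V_k$ be the sum of the root spaces of the
$\alpha^\vee$ with $k(\alpha)=k$, graded by $j(\alpha)$.  Let $\mathbf{e}$ be a sum
of non-zero root vectors for the $\beta^\vee$ with $\beta\in\Pi_p$.  It belongs to
a principal $\mathfrak{sl}_2$ of the Levi subalgebra, whose semisimple element
acts in degree $j$ by $2j$.  An irreducible summand of $V_k$ of dimension
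$2\sigma-1$ has the degrees $1-\sigma,\ldots,\sigma-1$.  Since $\Psi_{w_0}=\Psi$,
the multiset $\cS$ is the list of these summands.

\begin{lemma}
  \label{lm:strings}
  Let $w\in\fW$.  To each member $(k,\sigma)$ of $\cS$ one can assign a number
  $a\in\{1-\sigma,2-\sigma,\ldots,\sigma\}$ so that the multiset
  $\{(k(\alpha),j(\alpha))~|~\alpha\in\Psi_w\}$ is the union of the strings
  $(k,a),(k,a+1),\ldots,(k,\sigma-1)$.  Here $a=\sigma$ gives the empty string.
  In particular,
  \begin{equation}
    \label{eq:gw}
    g_w(z)=\prod_{(k,\sigma)\in\cS}\frac{\xi(kz+a)}{\xi(kz+\sigma)}.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\alpha\in\Psi_w$ and $\beta\in\Pi_p$.  Then $\Ht w\alpha^\vee\leq-1$ and
  $\Ht w\beta^\vee\leq1$, where $\Ht$ denotes the height.  If
  $\alpha^\vee+\beta^\vee$ is a coroot, then its image under $w$ has height at most
  $0$ and is therefore negative.  Thus the graded subspace $U_k\subset V_k$ spanned
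  by the root spaces coming from $\Psi_w$ is stable under $\mathbf{e}$.

  Choose a homogeneous Jordan basis for $\mathbf{e}$ on $U_k$.  The last vectors of
  the Jordan chains are linearly independent highest weight vectors of $V_k$.
  Hence the chains can be assigned injectively to members $(k,\sigma)$ of $\cS$, a
  chain assigned to $(k,\sigma)$ ending in degree $\sigma-1$.  Let $a$ be the degree
  in which this chain begins.  If $a<0$, then $\mathbf{e}^{-2a}$ is injective on the
  part of $V_k$ of degree $a$, so that $\sigma-1\geq-a$.  Hence $a\geq1-\sigma$ in
  all cases.  For the unused members of $\cS$, put $a=\sigma$.  The product defining
  $g_w$ telescopes along each string, which gives \eqref{eq:gw}.
\end{proof}

For $w=w_0$ we have $a=1-\sigma$ throughout.  We put
\begin{equation*}
  g(z)=g_{w_0}(z)=\frac{E(-z)}{E(z)},\qquad Z_w(z)=E(z)\,b_wf_w(z)g_w(z).
\end{equation*}
By \eqref{eq:gw}, each $Z_w$ has only finitely many poles.  The first part of the
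next lemma was obtained case by case in \cite[Corollary 8.7]{KKS15}.  The second
part and its proof are due to Komori \cite{Kom13}.

\begin{lemma}
  \label{lm:sym}
  \begin{enumerate}
  \item $Z(z)=E(z)\omega(z)=\sum_{w\in\fW}Z_w(z)$.
  \item The map $w\mapsto w^*=w_0ww_p$ is an involution of $\fW$, and
    $Z_{w^*}(z)=Z_w(-z)$.  In particular $Z(-z)=Z(z)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) By Lemma \ref{lm:strings}, the difference $N_w(k,\sigma-1)-N_w(k,\sigma)$ is
  at most the multiplicity of $(k,\sigma)$ in $\cS$.  Equality holds for $w=w_0$ if
  $\sigma\geq1$, and for $w=\Id$ if $\sigma<1$.

  (2) Put $\lambda=\rho_p+z\lambda_p$.  By $\xi(s+1)=\xi(-s)$, we have
  \begin{equation}
    \label{eq:term}
    b_wf_w(z)g_w(z)\prod_{\alpha\in\Phi_+}\xi(\langle\lambda,\alpha^\vee\rangle+1)
    =\prod_{\alpha\in(w^{-1}\Pi)\setminus\Pi_p}\frac1{\langle\lambda,\alpha^\vee\rangle-1}
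    \prod_{\alpha\in(w^{-1}\Phi_-)\setminus\Pi_p}\xi(\langle\lambda,\alpha^\vee\rangle).
  \end{equation}
  The isometry $-w_p$ fixes $\rho_p$, negates $\lambda_p$ and permutes $\Pi_p$.  It
  maps $w^{-1}\Pi$ to $(w^*)^{-1}\Pi$ and $w^{-1}\Phi_-$ to $(w^*)^{-1}\Phi_-$.  Hence
  $w^*\in\fW$, and \eqref{eq:term} is invariant under $(w,z)\mapsto(w^*,-z)$.  The
  quotient of \eqref{eq:term} by $Z_w(z)$ is independent of $w$.  It is a constant
  times
  \begin{equation*}
    \prod_{(k,\sigma)\in\cS}\xi(kz+2-\sigma)\,\xi(kz+3-\sigma)\cdots\xi(kz+\sigma-1),
  \end{equation*}
  which is an even function of $z$.
\end{proof}

Next we bound the factors of \eqref{eq:gw} by comparing Hadamard products, as in
\cite{Lag05,LS06}.

\begin{lemma}
  \label{lm:bound}
  There is $c>0$ such that, for $x=\Re z\geq0$ and $\abs{z}$ large,
  \begin{equation*}
    \abs{g_w(z)}\leq1+O(1/\abs z)\quad(w\in\fW),\qquad
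    \abs{g(z)}\leq\bigl(1+O(1/\abs z)\bigr)\exp\Bigl(-\frac{cx}{1+x}\Bigr).
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\Xi(s)=s(s-1)\xi(s)$.  Replacing $\xi$ by $\Xi$ in \eqref{eq:gw} introduces a
  factor $1+O(1/\abs z)$.  So it suffices to estimate $\Xi(s+a)/\Xi(s+\sigma)$ for
  $s=x+it$ with $x\geq0$.  We have $\Xi(s)=\Xi(0)\prod_\varrho(1-s/\varrho)$, where the
  zeros $\varrho=\beta+i\tau$ are ordered by $\abs\tau$ and satisfy $0<\beta<1$.

  The number $a+\sigma$ is a positive integer.  If $a+\sigma\geq2$, then
  $\abs{x+a-\beta}\leq x+\sigma-\beta$ for every zero, and hence
  $\abs{\Xi(s+a)}\leq\abs{\Xi(s+\sigma)}$.  If $a=1-\sigma$, we replace $\varrho$ by
  $1-\bar\varrho$ in the numerator and obtain
  \begin{equation}
    \label{eq:blaschke}
    \biggl\lvert\frac{\Xi(s+1-\sigma)}{\Xi(s+\sigma)}\biggr\rvert^2
    =\prod_\varrho\biggl(1-\frac{4x(\sigma-\beta)}{(x+\sigma-\beta)^2+(t-\tau)^2}\biggr).
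  \end{equation}
  All factors lie in $[0,1]$, which proves the first estimate.

  By the Riemann--von Mangoldt formula and the symmetry
  $\varrho\mapsto1-\bar\varrho$, there is $B$ such that every interval of length $B$
  contains the ordinate of a zero with $\beta\leq\frac12$.  Therefore
  \eqref{eq:blaschke} is at most $e^{-S}$, where
  \begin{equation*}
    S=\sum_{1\leq m\leq x+1}\frac{2x}{(x+\sigma)^2+m^2B^2}\gg\frac{x}{1+x}.
  \end{equation*}
  This gives the second estimate.
\end{proof}

The leading coefficient of $Z$ will be
\begin{equation*}
  C=\sum_{w\in\fW\cap W_p}b_w.
\end{equation*}
Its interpretation as a volume is the volume hypothesis of \cite{KKS15}, proved in
\cite{Weng18}.  For completeness we derive the positivity from standard facts on
Eisenstein series.  The convexity used in the proof is the one which underlies
canonical parabolic reductions \cite{Beh95}.

\begin{lemma}
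  \label{lm:C}
  $C>0$.
\end{lemma}
\begin{proof}
  If $r=1$, then $C=1$.  Otherwise let $\cG$ be the simply connected Chevalley group
  over $F$ with root system $\Phi_p$.  Then $C$ is the iterated residue of
  $\omega_F^{\cG}$ at $\rho_p$.  Let $\mathbb{A}$ be the ring of ad\`eles and
  $\mathcal{U}$ the unipotent radical of the standard Borel subgroup.  The standard
  maximal compact subgroup $K\subset\cG(\mathbb{A})$ contains rational representatives
  of $W_p$.  Let $H:\cG(\mathbb{A})\to\mathfrak{a}$ be the logarithmic Iwasawa
  projection.  Arthur's truncation \cite[\S13]{Art05} of the constant function is
  \begin{equation}
    \label{eq:trunc}
    \Lambda^T1(x)=\sum_Q(-1)^{\dim\mathfrak{a}_Q}
    \sum_{\delta\in Q(F)\backslash\cG(F)}\hat\tau_Q(H(\delta x)-T).
  \end{equation}
  Here $Q$ runs over the standard parabolic subgroups, and $\hat\tau_Q$ is the
  indicator function of the set on which the fundamental weights of all maximal
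  parabolic subgroups containing $Q$ are positive.

  For sufficiently regular $T\in\mathfrak{a}$, the integral of the truncated spherical
  Borel Eisenstein series over $\cG(F)\backslash\cG(\mathbb{A})$ is a positive constant
  times the sum \eqref{eq:period} for $\cG$, with $e^{\langle w\lambda-\rho_p,T\rangle}$
  inserted in the $w$-term (\cite{JLR99}; see also \cite[(1.1)]{KKS15}).  The iterated
  residue of this Eisenstein series at $\rho_p$ is a positive constant \cite{Lan66}.
  The residue commutes with the integral, because the truncated series decreases
  rapidly, locally uniformly in $\lambda$.  Hence, for such $T$, the residue of the sum
  is a fixed positive multiple of $\int\Lambda^T1$.  By unfolding, the $Q$-term of
  \eqref{eq:trunc} is integrable for every $T$, and its integral is a constant times
  $e^{-2\langle\rho_Q,T\rangle}$, where $2\rho_Q$ is the sum of the roots in the unipotent
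  radical of $Q$.  Both sides are thus analytic in $T$, and $C$ is a positive multiple
  of $\int\Lambda^01$.

  We show that $\Lambda^01\geq0$.  Fix $x\in\cG(\mathbb{A})$.  A point of the cone over
  the Tits building of $\cG(F)$ is represented by a pair $(\delta,\lambda)$, with
  $\delta\in\cG(F)$ and $\lambda$ dominant.  Put
  $\phi(\delta,\lambda)=\langle\lambda,H(\delta x)\rangle$.  This function is linear on each
  chamber.  It is concave on each apartment, since the points $-w^{-1}H(w\delta x)$
  $(w\in W_p)$ form a positive orthogonal set \cite[\S11]{Art05}.  Let $\Sigma$ be the
  full subcomplex on the finitely many vertices at which $\phi>0$.  By \eqref{eq:trunc},
  \begin{equation*}
    \Lambda^01(x)=1-\chi(\Sigma),
  \end{equation*}
  where $\chi$ is the Euler characteristic.  Suppose that $\Sigma$ is non-empty, and let
  $\Omega$ be the subset of the building on which $\phi>0$.  Any two points of $\Omega$
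  lie in an apartment.  By concavity they are not opposite, and the geodesic between
  them lies in $\Omega$.  The building is a $\mathrm{CAT}(1)$ space \cite[Chapter 12]{AB08},
  so $\Omega$ is contractible along geodesics.  Discarding the barycentric coordinates of
  the vertices outside $\Sigma$ retracts $\Omega$ onto $\Sigma$.  Hence $\chi(\Sigma)=1$.
  Thus $\Lambda^01(x)$ is $1$ if $\Sigma$ is empty, and $0$ otherwise.

  It remains to find an open set of $x$ for which $\Sigma$ is empty.  Let $\varpi$ be a
  fundamental weight of $\cG$ and $v_\varpi$ a rational highest weight vector.  Choose
  $K$-invariant local norms for which the weight spaces are orthogonal and $v_\varpi$ has
  norm $1$.  Their product satisfies
  $\langle\varpi,H(x)\rangle=-\log\lVert x^{-1}v_\varpi\rVert$.  For
  $x\in\mathcal{U}(\mathbb{A})$ and $u\in\mathcal{U}(F)$, the vector $(ux)^{-1}w^{-1}v_\varpi$
  is $w^{-1}v_\varpi$ plus vectors of higher weights.  Its norm is at least $1$ at every
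  place, and it exceeds $1$ at an infinite place unless $ux$ fixes $w^{-1}v_\varpi$ there.
  If $w^{-1}\varpi\neq\varpi$, this exception defines a null set of
  $x\in\mathcal{U}(\mathbb{A})$.  Choose $x$ outside these countably many null sets.  By the
  Bruhat decomposition, $\phi<0$ at all vertices except those of the standard chamber,
  where $\phi=0$.  Now multiply $x$ on the right by a torus element $y$ close to $1$ such
  that $\langle\varpi,H(y)\rangle<0$ for all $\varpi$.  By Northcott's theorem, only finitely
  many vertices $(\delta,\varpi)$ have $\phi>-1$ somewhere on a compact neighborhood of $x$.
  Hence $\phi<0$ at all vertices throughout a neighborhood of $xy$.
\end{proof}

We shall also use a weak form of the Vinogradov--Korobov estimate.  For large $\abs t$,
\begin{equation}
  \label{eq:VK}
  \zeta_F(s)\neq0,\qquad \frac{\zeta_F'}{\zeta_F}(s)\ll(\log\abs t)^{3/4}
  \qquad\bigl(\Im s=t,\ \Re s\geq1-(\log\abs t)^{-3/4}\bigr).
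\end{equation}
See \cite[Theorem 3.11 and Chapter VI]{Tit86} for $\mathbb{Q}$, and \cite{Sok68,Col90} for the
corresponding growth bounds and zero-free regions over number fields.  If $\sigma>1$ for all
$(k,\sigma)\in\cS$, absolute convergence can be used in place of \eqref{eq:VK}.

\section{Proof of the theorems}
\label{sec:proof}
We first isolate the main terms of $Z$.
\begin{prop}
  \label{prop:main}
  For $\Re z\geq0$ and $\abs z$ large,
  \begin{equation}
    \label{eq:main}
    \frac{zZ(z)}{C}=E(z)-E(-z)+O\Bigl(\frac{\abs{E(z)}}{\abs z}\Bigr).
  \end{equation}
  For $\Re z\leq0$, the same holds with $\abs{E(-z)}$ in the error term.
\end{prop}
\begin{proof}
  Let $\Re z\geq0$ and $w\in\fW$.  The set $(w^{-1}\Pi)\setminus\Phi_p$ is non-empty, since
  $\Phi_p$ has rank $r-1$.  If it has at least two elements, then $f_w(z)\ll\abs z^{-2}$, and
  Lemma \ref{lm:bound} gives $Z_w(z)\ll\abs{E(z)}\,\abs z^{-2}$.

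  Suppose that it consists of one root $\alpha$.  For $\beta\in\Psi$, let $m$ be the coefficient
  of $\alpha^\vee$ when $\beta^\vee$ is written in the basis $(w^{-1}\Pi)^\vee$.  Then
  $k(\beta)=mk(\alpha)$, so $m\neq0$, and $m$ has the sign of $w\beta$.  Taking $\beta=\alpha_p$,
  we see that $k(\alpha)=\pm1$.  If $k(\alpha)=1$, then $\Psi_w$ is empty, that is, $w\in W_p$.
  Conversely every $w\in\fW\cap W_p$ is of this kind, with $\alpha=w^{-1}\alpha_p$.  The sum of
  these terms is $R(z)E(z)$, where
  \begin{equation*}
    R(z)=\sum_{w\in\fW\cap W_p}b_wf_w(z)=\frac Cz+O(\abs z^{-2}).
  \end{equation*}
  The involution $w\mapsto w^*$ replaces $\alpha$ by $-w_p\alpha$, and so it exchanges the cases
  $k(\alpha)=1$ and $k(\alpha)=-1$.  By Lemma \ref{lm:sym} (2), the terms with $k(\alpha)=-1$ add
  up to $R(-z)E(-z)$.  Since $E(-z)\ll\abs{E(z)}$ by Lemma \ref{lm:bound} and $C\neq0$ by Lemma
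  \ref{lm:C}, we obtain \eqref{eq:main}.  The last assertion follows because $Z$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
  Let $t$ be large.  By \eqref{eq:VK} and Stirling's formula, $E(z)$ and $E(-z)$ have no zeros in
  the disc $\abs{z-it}\leq(\log t)^{-4/5}$, and in this disc
  \begin{equation}
    \label{eq:logder}
    \frac{E'}{E}(\pm z)=\pi L(t)+O\bigl((\log t)^{3/4}\bigr),\qquad
    \frac{g'}{g}(z)=-2\pi L(t)\,(1+o(1)).
  \end{equation}
  In particular $\vartheta'(t)\sim\pi L(t)$.  For large integers $m$, let $t_m$ be the large
  solution of $\vartheta(t_m)=\pi m$.  Then $t_{m+1}-t_m\sim1/L(t_m)$.  Since
  $g(it)=e^{-2i\vartheta(t)}$, we have $g(it_m)=1$.

  Let $D_m$ be the disc $\abs{z-it_m}\leq1/(4L(t_m))$.  These discs are disjoint for large $m$.
  Put $v=2\pi L(t_m)(z-it_m)$, so that $D_m$ is given by $\abs v\leq\pi/2$.  By
  \eqref{eq:logder} and Proposition \ref{prop:main},
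  \begin{equation*}
    \frac{zZ(z)}{CE(z)}=1-e^{-v}+o(1)
  \end{equation*}
  uniformly on $D_m$.  By Rouch\'e's theorem, $D_m$ contains exactly one zero of $Z$, counted
  with multiplicity.  Both $D_m$ and the set of zeros are invariant under $z\mapsto-\bar z$.
  Hence this zero is purely imaginary.

  Conversely, let $z=x+it$ be a zero of large modulus.  By symmetry we may assume $x,t\geq0$.
  By \eqref{eq:main},
  \begin{equation}
    \label{eq:g1}
    g(z)=1+O(1/\abs z).
  \end{equation}
  Lemma \ref{lm:bound} then gives $x/(1+x)\ll1/\abs z$.  Thus $t$ is large and $x\ll1/t$.  By
  \eqref{eq:logder}, we have $g(it)=1+O((\log t)/t)$, so that $t=t_m+O(1/t)$ for some $m$.
  Therefore $z\in D_m$.  This proves the first assertion, and shows that there is $n_0$ with
  $i\gamma_n\in D_{n+n_0}$ for all large $n$.  Finally \eqref{eq:g1} at $z=i\gamma_n$ gives
  \eqref{eq:quant}.
\end{proof}

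We record the consequences
\begin{equation}
  \label{eq:gaps}
  \gamma_n=t_{n+n_0}+O(1/\gamma_n),\qquad \gamma_{n+1}-\gamma_n\sim1/L(\gamma_n).
\end{equation}
Now we study $X$ near a random zero.  Put $X_n(u)=X(\gamma_n+u)$.

\begin{prop}
  \label{prop:process}
  Choose $n$ as in Theorem \ref{thm:law}.  Then $X_n\to\bX$ in distribution in
  $C^\infty(\mathbb{R})$.
\end{prop}
\begin{proof}
  Fix $(k,\sigma)\in\cS$ and $\nu\geq0$.  Let $f(s)=\sum_lc_ll^{-s}$ be the $\nu$-th derivative of
  $\zeta_F'/\zeta_F$, so that $c_l\ll(\log l)^{\nu+1}$.  Let $s=\sigma+ikt$ with
  $T/2\leq t\leq3T$, and put $y=\exp((\log T)^{9/10})$.  We have
  \begin{equation*}
    \sum_lc_ll^{-s}e^{-l/y}=\frac1{2\pi i}\int_{\Re v=1}f(s+v)\Gamma(v)y^v\,dv.
  \end{equation*}
  Move the part $\abs{\Im v}\leq(\log T)^2$ of the contour to $\Re v=-(\log T)^{-4/5}$.  In the
  region swept out, $f(s+v)\ll(\log T)^{\nu+1}$ by \eqref{eq:VK} and Cauchy's estimate.  On the
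  new segment $\abs{y^v}=\exp(-(\log T)^{1/10})$, and the other parts are negligible by the decay
  of $\Gamma$.  The pole at $v=0$ gives
  \begin{equation*}
    f(s)=\sum_lc_ll^{-s}e^{-l/y}+o(1)
  \end{equation*}
  uniformly in $t$.  We apply the mean value theorem \cite{MV74}
  \begin{equation*}
    \int_{T/2}^{3T}\Bigl\lvert\sum_la_ll^{-ikt}\Bigr\rvert^2dt\ll\sum_l\abs{a_l}^2(T+l).
  \end{equation*}
  Since $\sum_l\abs{c_l}^2l^{1-2\sigma}e^{-2l/y}\ll(\log y)^{2\nu+3}=o(T)$, it yields
  \begin{equation}
    \label{eq:meansq}
    \limsup_{T\to\infty}\frac1T\int_{T/2}^{3T}
    \Bigl\lvert f(s)-\sum_{l^k\leq M}c_ll^{-s}\Bigr\rvert^2dt
    \ll\sum_{l^k>M}\frac{\abs{c_l}^2}{l^2}
  \end{equation}
  for every fixed $M$.  The right-hand side tends to $0$ as $M\to\infty$.

  Let $t$ be uniformly distributed on $[T,2T]$, and put
  $X^M(t)=\sum_{m\leq M}A(m)\cos(t\log m)$.  The numbers $\log q$ are linearly independent over
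  $\mathbb{Q}$.  By the Kronecker--Weyl theorem, $X^M(t+\cdot)$ converges in distribution to the
  part of \eqref{eq:def_bX} with $q^e\leq M$, and this part tends to $\bX$ as $M\to\infty$.  By
  \eqref{eq:meansq} and Sobolev's inequality, each $C^\nu$-norm of $(X-X^M)(t+\cdot)$ on a bounded
  interval tends to $0$ in mean square, if first $T\to\infty$ and then $M\to\infty$.  Hence
  $X(t+\cdot)\to\bX$ in distribution \cite[Theorem 3.2]{Bil99}.

  Define $n(t)$ by $\gamma_{n(t)}\leq t<\gamma_{n(t)+1}$.  Then $t-\gamma_{n(t)}\to0$ by
  \eqref{eq:gaps}.  Translation is jointly continuous on $C^\infty(\mathbb{R})$, so that
  $X_{n(t)}\to\bX$ as well.  Again by \eqref{eq:gaps}, all gaps in $[T,2T]$ are $(1+o(1))/L(T)$.
  Hence the law of $n(t)$ differs by $o(1)$ in total variation from the uniform law on the
  indices with $T<\gamma_n\leq2T$.  Finally we split $(2^{-J}T,T]$ into $J$ dyadic intervals.  The
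  zeros below $2^{-J}T$ form a proportion $2^{-J}+o(1)$ of those below $T$, and we let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
  Put $\psi=\vartheta'/\pi$.  By Stirling's formula and \eqref{eq:def_X},
  \begin{equation}
    \label{eq:psi}
    \psi(t)=L(t)-X(t)+O(1/t),\qquad
    \psi^{(\nu)}(t)=-X^{(\nu)}(t)+O(1/t)\quad(\nu\geq1).
  \end{equation}
  Write $L=L(\gamma_n)$.  Let $1\leq h\ll L$ and $\ell=\gamma_{n+h}-\gamma_n$.  By \eqref{eq:gaps},
  we have $\delta_{n,h}=\ell L=h(1+o(1))$, and in particular $\ell\ll1$.  Integrating
  \eqref{eq:psi} from $\gamma_n$ to $\gamma_{n+h}$ and using \eqref{eq:quant}, we obtain
  \begin{equation}
    \label{eq:basic}
    \delta_{n,h}-h=\int_0^\ell X_n(v)\,dv+O(1/\gamma_n).
  \end{equation}

  By Proposition \ref{prop:process}, each seminorm of $X_n$ is bounded in probability.  It is
  therefore enough to show the following.  As long as a suitable seminorm of $X_n$ stays bounded,
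  the left-hand sides of \eqref{eq:law1}--\eqref{eq:law3} differ by $o(1)$ from the right-hand
  sides with $X_n$ in place of $\bX$.

  For $h=h_n$ we have $\ell\to u$, so that \eqref{eq:basic} gives \eqref{eq:law3}.  For fixed $h$
  we have $\ell\ll1/L$.  Then \eqref{eq:basic} gives first $\delta_{n,h}=h+O(1/L)$, and next
  \begin{equation*}
    \Delta_{n,h}=\frac{\delta_{n,h}}{\ell}\int_0^\ell X_n(v)\,dv+O(L/\gamma_n)=hX_n(0)+O(1/L).
  \end{equation*}
  This proves \eqref{eq:law1}.  If all $\sigma>1$, then $X$ and $X'$ are bounded on $\mathbb{R}$,
  and we also obtain the last assertion of the theorem.

  For \eqref{eq:law2}, let $\varphi$ be the inverse function of $\vartheta/\pi$ near infinity, so that
  $\varphi(m)=t_m$ and $\varphi'=1/(\psi\circ\varphi)$.  By induction on $\nu\geq1$,
  \begin{equation*}
    \varphi^{(\nu+1)}=\Bigl(-\frac{\psi^{(\nu)}}{\psi^{\nu+2}}+\frac{B_\nu}{\psi^{\nu+3}}\Bigr)\circ\varphi,
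  \end{equation*}
  where $B_\nu$ is a polynomial in $1/\psi$ and $\psi',\ldots,\psi^{(\nu-1)}$.  By \eqref{eq:gaps} and
  the mean value theorem for finite differences, we have
  $\nabla^{\nu+1}\gamma_n=\varphi^{(\nu+1)}(m')+O(1/\gamma_n)$ for some real $m'$ with
  $\varphi(m')=\gamma_n+O(1/L)$.  Since $\psi\sim L$ at this point, \eqref{eq:psi} gives
  $L^{\nu+2}\nabla^{\nu+1}\gamma_n=X_n^{(\nu)}(0)+o(1)$.
\end{proof}

For Theorem \ref{thm:gue} we use two classical properties of $\GUE$, which is a probability measure
on $[0,\infty)$.  They are the level repulsion and the asymptotics of the gap probability
\cite{Meh04,DIZ97}:
\begin{align}
  \label{eq:small}
  \GUE([0,x])&=O(x^3)&&(x\to0),\\
  \label{eq:large}
  \log\int_x^\infty(y-x)\,d\GUE(y)&\sim-\pi^2x^2/8&&(x\to\infty).
\end{align}
The uniformity in $(G,P)$ comes from the following bound.

\begin{lemma}
  \label{lm:local}
  For every prime $q$, we have $\abs{\bX_q(0)}\leq7d\,(\Var\bX_q(0))^{1/2}$.
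\end{lemma}
\begin{proof}
  Let $f$ be the least residue degree of a prime ideal above $q$.  Then $\Lambda_F(q^e)$ vanishes for
  $e<f$, is at least $\log q$ for $e=f$, and always lies in $[0,d\log q]$.  Hence for $\sigma\geq1$,
  \begin{equation*}
    \sum_e\Lambda_F(q^e)q^{-e\sigma}\leq2d\,\Lambda_F(q^f)q^{-f\sigma}.
  \end{equation*}
  The coefficients of a coroot in the simple coroots are at most $6$, so $k\leq6$ for all
  $(k,\sigma)\in\cS$.  All terms of $A(m)$ are non-negative, and therefore
  \begin{equation*}
    \abs{\bX_q(0)}\leq\sum_eA(q^e)\leq2d\sum_{k=1}^6A(q^{kf})
    \leq2d\Bigl(6\sum_eA(q^e)^2\Bigr)^{1/2}.
  \end{equation*}
  The lemma follows from $\Var\bX_q(0)=\frac12\sum_eA(q^e)^2$ and $2\sqrt{12}<7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gue}]
  Suppose that no such $\varepsilon_d$ exists.  Then there are triples $(F_l,G_l,P_l)$ with
  $[F_l:\mathbb{Q}]=d$ and real numbers $a_l,b_l$ such that the law of $\abs{a_lY_l+b_l}$ tends to
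  $\GUE$ as $l\to\infty$.  Here $Y_l$ denotes $\bX(0)$ for the $l$-th triple, divided by its standard
  deviation.  This also covers the case without absolute values, since $\GUE$ is supported on
  $[0,\infty)$.

  Write $Y_l=\sum_{m\geq1}Y_{l,m}$, where the contributions of the primes are arranged in decreasing
  order of their standard deviations $v_{l,m}$.  They are independent and have mean $0$.  We have
  $\sum_mv_{l,m}^2=1$, hence $v_{l,m}\leq m^{-1/2}$, and $\abs{Y_{l,m}}\leq7d\,v_{l,m}$ by Lemma
  \ref{lm:local}.  After passing to a subsequence, we may assume for every $m$ that $v_{l,m}\to v_m$
  and that $Y_{l,m}\to U_m$ in distribution.  We take the $U_m$ to be independent.  They have mean $0$
  and variance $v_m^2$, and $\abs{U_m}\leq7d\,v_m$.  Put $U=\sum_mU_m$ and
  $v^2=1-\sum_mv_m^2\geq0$.

  If $J_l\to\infty$ slowly enough, then $\sum_{m\leq J_l}Y_{l,m}\to U$ in distribution and
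  $\sum_{m>J_l}v_{l,m}^2\to v^2$.  The terms with $m>J_l$ are bounded by $7dJ_l^{-1/2}$, so Lindeberg's
  theorem applies to their sum.  Thus
  \begin{equation*}
    Y_l\longrightarrow Y=U+v\mathcal{N},
  \end{equation*}
  where $\mathcal{N}$ is a standard normal variable independent of $U$.  The variable $Y$ has variance
  $1$, and the sequence $a_lY_l+b_l$ is tight.  Hence $a_l$ and $b_l$ are bounded.  Along a further
  subsequence they converge to some $a$ and $b$, and $\abs{aY+b}$ has the law $\GUE$.

  If $av\neq0$, then $aY+b$ has a continuous and everywhere positive density.  This contradicts
  \eqref{eq:small}.  If $av=0$, then $aY+b=aU+b$.  Given $\eta>0$, choose $J$ with
  $\sum_{m>J}(7d\,av_m)^2\leq\eta$.  The first $J$ terms of $U$ are bounded, and Hoeffding's inequality
  applies to the rest.  Hence there is a constant $B$ such that
  \begin{equation*}
    \GUE\bigl((x+B,\infty)\bigr)\leq2e^{-x^2/(2\eta)}\qquad(x>0).
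  \end{equation*}
  For $\eta<4/\pi^2$ this contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
  (1) The roots of $\Psi$ have $k=1$ and $j=1-N/2,\ldots,N/2-1$, so that $\cS=\{(1,N/2)\}$.  In the proof
  of Proposition \ref{prop:process} we saw that the value distribution of $X(t)$ is the law of $\bX(0)$.
  With \eqref{eq:law1}, this gives the first assertion.  Further $\pi A(m)=\Lambda_F(m)m^{-N/2}$, and so
  $\sum_{m\neq m_0}A(m)/A(m_0)\to0$ as $N\to\infty$.  Hence $\bX(0)/A(m_0)$ tends to the cosine of a
  uniformly distributed angle.

  (2) The process $\bX$ depends on $F$ only through $\Lambda_F$.  Conversely, the law of the limit process
  in \eqref{eq:law3} determines the even function
  \begin{equation*}
    \mathbb{E}\bigl(\bX(0)\bX(u)\bigr)=\frac12\sum_mA(m)^2\cos(u\log m).
  \end{equation*}
  By the uniqueness of the coefficients of an almost periodic function, it determines the numbers
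  $A(m)\geq0$.  Since $k(\alpha_p)=1$, the multiset $\cS$ has a member with $k=1$.  By \eqref{eq:def_X},
  $A(m)$ is thus a known positive multiple of $\Lambda_F(m)$ plus a known linear combination of the
  $\Lambda_F(l)$ with $l<m$.  By induction on $m$, it determines $\Lambda_F$, and hence $\zeta_F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB08}
P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications},
Graduate Texts in Mathematics, vol.~248, Springer, 2008.

\bibitem{Art05}
J.~Arthur, \emph{An introduction to the trace formula}, in: Harmonic analysis, the trace formula, and
Shimura varieties, Clay Math. Proc., vol.~4, 2005, pp.~1--263.

\bibitem{Beh95}
K.~A.~Behrend, \emph{Semi-stability of reductive group schemes over curves},
Math. Ann. \textbf{301} (1995), 281--305.

\bibitem{Bil99}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

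\bibitem{Col90}
M.~D.~Coleman, \emph{A zero-free region for the Hecke $L$-functions},
Mathematika \textbf{37} (1990), 287--304.

\bibitem{DIZ97}
P.~Deift, A.~Its and X.~Zhou, \emph{A Riemann--Hilbert approach to asymptotic problems arising in the
theory of random matrix models, and also in the theory of integrable statistical mechanics},
Ann. of Math. \textbf{146} (1997), 149--235.

\bibitem{JLR99}
H.~Jacquet, E.~Lapid and J.~Rogawski, \emph{Periods of automorphic forms},
J. Amer. Math. Soc. \textbf{12} (1999), 173--240.

\bibitem{KKS15}
H.~Ki, Y.~Komori and M.~Suzuki, \emph{On the zeros of Weng zeta functions for Chevalley groups},
Manuscripta Math. \textbf{148} (2015), 119--176; arXiv:1011.4583.

\bibitem{Kom13}
Y.~Komori, \emph{Functional equations for Weng's zeta functions for $(G,P)/\mathbb{Q}$},
Amer. J. Math. \textbf{135} (2013), 1019--1038.

\bibitem{Lag05}
J.~C.~Lagarias, \emph{Zero spacing distributions for differenced $L$-functions},
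Acta Arith. \textbf{120} (2005), 159--184.

\bibitem{LS06}
J.~C.~Lagarias and M.~Suzuki, \emph{The Riemann hypothesis for certain integrals of Eisenstein series},
J. Number Theory \textbf{118} (2006), 98--122.

\bibitem{Lan66}
R.~P.~Langlands, \emph{The volume of the fundamental domain for some arithmetical subgroups of Chevalley
groups}, Proc. Sympos. Pure Math., vol.~9, 1966, pp.~143--148.

\bibitem{Meh04}
M.~L.~Mehta, \emph{Random matrices}, 3rd ed., Elsevier, 2004.

\bibitem{MV74}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Sok68}
A.~V.~Sokolovski\u{\i}, \emph{A theorem on the zeros of Dedekind's zeta-function and the distance between
``neighboring'' prime ideals} (Russian), Acta Arith. \textbf{13} (1968), 321--334.

\bibitem{Suz15}
M.~Suzuki, \emph{Nearest neighbor spacing distributions for zeros of the real or imaginary part of the
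Riemann xi-function on vertical lines}, Acta Arith. \textbf{170} (2015), 47--65; arXiv:1409.5394.

\bibitem{Tit86}
E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D.~R.~Heath-Brown,
Oxford University Press, 1986.

\bibitem{Weng10}
L.~Weng, \emph{Symmetries and the Riemann hypothesis}, Adv. Stud. Pure Math., vol.~58, 2010, pp.~173--223.

\bibitem{WengD}
L.~Weng, \emph{Distributions of zeros for non-abelian zeta functions}, preprint.

\bibitem{Weng18}
L.~Weng, \emph{Zeta functions of reductive groups and their zeros}, World Scientific, 2018.

\end{thebibliography}

\end{document}
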